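\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Self-extensions in rational blocks]
{Self-extensions in rational blocks\\ of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C20; Secondary 20C33, 16E30}

\begin{abstract}
Let $G$ be a finite classical group and $\ell$ an odd prime different from its defining characteristic. We prove that if all ordinary irreducible characters in an $\ell$-block of $G$ are $\ell$-rational, then no simple module in the block has a non-split self-extension. This is an analogue for classical groups of the Kleshchev--Martin conjecture, and it holds in every rank and for arbitrary defect groups. It applies, for example, to all unipotent blocks of $Sp_{2n}(q)$ when $q$ and $-1$ generate the units modulo $\ell^2$. The proof rests on a trace identity for representations over the dual numbers.
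\end{abstract}

\maketitle

\section*{Introduction}

A simple module $S$ for a finite group $G$, over an algebraically closed field $k$ of characteristic $\ell$, is said to have a self-extension if $\Ext^1_{kG}(S,S)\neq0$. This space counts the loops at $S$ in the quiver of $kG$, and it is the tangent space of the deformation problem for $S$. It is hard to compute, since in most families of groups even the dimensions of the simple modules are unknown.

The best studied case is that of the symmetric groups, for which Kleshchev and Martin conjectured in the late 1980s that there are no self-extensions when $\ell$ is odd. Partial results were obtained by Kleshchev and Sheth \cite{KS}, by Geranios, Kleshchev and Morotti \cite{GKM}, and by Morotti \cite{Mor}. A proof was posted in December 2026 by B\"ohmler and Marczinzik; see the account in \cite[\S1]{BSW}. Brundan, Savage and Webster \cite{BSW} extended it to cyclotomic Khovanov--Lauda--Rouquier algebras of type $A^{(1)}_{e-1}$, $e\ge3$, whose highest weight is a sum of distinct fundamental weights. These proofs use $i$-induction and $i$-restriction to analyze a minimal counterexample.

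The finite classical groups in non-defining characteristic are the next family to consider. They have cuspidal simple modules, which all restriction functors of this kind annihilate, and they do have self-extensions. Shalotenko \cite{Sha} excluded self-extensions in the unipotent principal series of $GL_n(q)$ when $\ell\nmid q(q-1)$. In a block with cyclic defect groups, a simple module has a self-extension exactly when it has two non-isomorphic lifts to characteristic zero \cite[Lemma 7.1]{GHT}, and this can be read off from the Brauer trees of Fong and Srinivasan \cite{FS1,FS2}. For odd $\ell$ it never happens if the cyclic block is \emph{$\ell$-rational}, that is, if the values of its irreducible characters lie in a cyclotomic field of conductor prime to $\ell$. All blocks of symmetric groups are $\ell$-rational. So the question that corresponds to the Kleshchev--Martin conjecture is whether an $\ell$-rational block of a classical group can have a self-extension.

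In this paper we show that it cannot. Our main result (Theorem \ref{thm-main}) covers the linear, unitary, symplectic and orthogonal groups, all odd non-defining primes, and all $\ell$-rational blocks, unipotent or not. For unipotent blocks it gives a condition on $q$ modulo $\ell^2$ which excludes self-extensions in every rank, and in two families this condition is also necessary (Corollary \ref{cor-unip}).

We regard a self-extension as a representation over the dual numbers and prove that its character is undeformed. The essential step is an identity for such characters on wreath products (Proposition \ref{prop-sum}). To prove it we pass by Koszul duality \cite{Pri} to a ring of finite global dimension and make all operators triangular there. This follows the idea of Lenzing \cite{Len} that nilpotent endomorphisms have trace zero over such rings, which also underlies the strong no loop theorem \cite{ILP}. Our triangular models are filtered versions of the flags of differential modules studied in \cite{ABI,BE}.

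Two questions are left open. We do not know whether the theorem holds for $\ell$-rational blocks of all finite groups; the only part of its proof that is special to classical groups is Lemma \ref{lem-wreath}. We also do not determine the self-extensions in blocks that are not $\ell$-rational.

Section \ref{sec-diff} proves a vanishing theorem for twisted traces on differential modules, and Section \ref{sec-def} derives the character identity from it. In Section \ref{sec-blocks} we find the conjugacy classes on which a class function in an $\ell$-rational block has to be tested. Section \ref{sec-classical} treats these classes in classical groups and concludes the proof. Throughout, $\ell$ is an odd prime, $k$ is algebraically closed of characteristic $\ell$, and $R=k[\eps]/(\eps^2)$.

\section{Differential modules and twisted traces}\label{sec-diff}

\subsection{Skew power series}

Fix $m\ge1$. Let $\Lambda$ be the ring of formal power series over $k$ in $y_1,\dots,y_m$, subject to $y_iy_j=-y_jy_i$ for $i\ne j$. Let $\theta$ be the automorphism $y_i\mapsto y_{i+1}$, with indices modulo $m$. The ring $\Lambda$ is complete and local. It is noetherian, because its associated graded ring is a skew polynomial ring. The left module $k$ has a Koszul resolution of length $m$, so every finitely generated right module has a minimal free resolution of length at most $m$.

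In this section all modules are right modules over $\Lambda$ or $\Lambda_R=R\otimes_k\Lambda$. A map $f$ is \emph{semilinear} if it is additive and $f(x\lambda)=f(x)\theta(\lambda)$, where $\theta$ fixes $R$. A \emph{differential module} is a module with a linear endomorphism $D$ such that $D^2=0$; its homology is $\ker D/\operatorname{im}D$. No grading is assumed. Free modules have finite rank and come with a basis.

\subsection{Twisted traces}

A linear or semilinear map $f$ between free $\Lambda_R$-modules has a matrix, whose columns are the images of the basis vectors. We write this matrix as
\[ f_0+f_1y_1+\dots+f_my_m+(\text{terms of degree at least }2), \]
where the $f_i$ are matrices over $R$. We always have $(fg)_0=f_0g_0$, and for linear maps we have $(fg)_1=f_0g_1+f_1g_0$.

\begin{Def}
Let $(F,D)$ be a free differential $\Lambda_R$-module and $\Phi$ a semilinear endomorphism commuting with $D$. Its \emph{twisted trace} is
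\[ t(D,\Phi)=\tr(D_1\Phi_0)\in R. \]
\end{Def}

\begin{Lem}\label{lem-trace}\hfill
\begin{enumerate}
\item For any semilinear $h:F\to F$, we have $t(D,Dh+hD)=0$.
\item Let $(F',D')$ be another free differential module. If a linear map $f:F\to F'$ and a semilinear map $g:F'\to F$ commute with the differentials, then $t(D,gf)=t(D',fg)$.
\end{enumerate}
In particular, $t$ is unchanged when $D$ and $\Phi$ are conjugated by the same linear automorphism.
\end{Lem}

\begin{proof}
From $D^2=0$ we get $D_0D_1+D_1D_0=0$. The trace in (1) equals $\tr((D_1D_0+D_0D_1)h_0)$, so it vanishes. In (2) we have $f_0D_1-D'_1f_0=D'_0f_1-f_1D_0$ and $g_0D'_0=D_0g_0$. Hence
\[ t(D,gf)-t(D',fg)=\tr\big((f_0D_1-D_1'f_0)g_0\big)=\tr\big(f_1(g_0D'_0-D_0g_0)\big)=0.\qedhere \]
\end{proof}

\subsection{Filtered models}

Let $(C,d)$ be a finitely generated differential $\Lambda$-module with homology $H$. Fix $K\ge1$ and submodules $H_0\subseteq\dots\subseteq H_{K-1}=H$. Put $H_w=0$ for $w<0$ and $H_w=H$ for $w\ge K$. If the basis vectors of a free module $P$ are given weights in $\mathbb Z_{\ge0}$, we write $P_w$ for the span of those of weight at most $w$.

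\begin{Lem}\label{lem-model}
There are a free differential module $(P,\delta)$ with a weighted basis and a chain map $\pi:P\to C$, inducing an isomorphism on homology, such that:
\begin{enumerate}
\item[(a)] $\delta P_w\subseteq P_{w-K}$ for all $w$;
\item[(b)] $\delta P\cap P_w\subseteq\delta P_{w+K}$ for all $w$;
\item[(c)] for $w\le K-1$, the module $P_w$, which consists of cycles by {\rm(a)}, has image $H_w$ in $H$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use induction on the largest projective dimension of the modules $H_w/H_{w-1}$, giving the zero module dimension $-1$. If $H=0$, take $P=0$.

Otherwise choose minimal free covers $Q^w\to H_w/H_{w-1}$ for $0\le w<K$. Put $Q=\bigoplus Q^w$, with $Q^w$ in weight $w$, and lift the covers to a map $\eta:Q\to\ker d$. Then $Q_w$ maps onto $H_w$. Let $N$ be the kernel of $Q\to H$ and $N_w=N\cap Q_w$. By the snake lemma, $N_w/N_{w-1}$ is the kernel of $Q^w\to H_w/H_{w-1}$.

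Give $C\oplus Q$ the differential $(c,x)\mapsto(dc+\eta x,0)$. The projection to $Q$ identifies its homology with $N$. By induction we obtain $(P',\delta')$ and a chain map $(\pi',\kappa):P'\to C\oplus Q$ with the stated properties for the filtration $(N_w)$. Thus
\[ d\pi'+\eta\kappa=\pi'\delta',\qquad \kappa\delta'=0, \]
and $\kappa$ identifies the homology of $P'$ with $N$. Moreover $\kappa P'_w\subseteq Q_w$ for all $w$: this follows from (c) if $w\le K-1$, and otherwise $Q_w=Q$.

Put $P=Q\oplus P'$, raising the weights on $P'$ by $K$, so that $P_w=Q_w\oplus P'_{w-K}$. Define
\[ \delta(x,z)=(-\kappa z,\delta'z),\qquad \pi(x,z)=\eta x+\pi'z. \]
Then $\delta^2=0$, $\pi\delta=d\pi$, and (a) holds. If $(x,z)$ is a cycle, then $\delta'z=0$ and $\kappa z=0$, so $z\in\delta'P'$ and $(x,z)$ is homologous to an element of $Q$. The boundaries lying in $Q$ form $\kappa(\ker\delta')=N$. So the homology of $P$ is $Q/N$, the map $\pi$ identifies it with $H$, and (c) holds.

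For (b), suppose that $\delta(0,z)\in P_w$. Then $\delta'z\in P'_{w-K}$, so $\delta'z=\delta'z_1$ for some $z_1\in P'_w$. The cycle $z-z_1$ satisfies $\kappa(z-z_1)\in N\cap Q_w=N_w$. By (c) for $P'$ it lies in $P'_w+\delta'P'$. Hence $z\in z_2+\delta'P'$ for some $z_2\in P'_w$, and $\delta(0,z)=\delta(0,z_2)\in\delta P_{w+K}$.
\end{proof}

We identify the homology of $P$ with $H$. An endomorphism $f$ of $P$ \emph{has weight at most $j$} if $fP_w\subseteq P_{w+j}$ for all $w$.

\begin{Lem}\label{lem-normal}
Let $f$ be a linear or semilinear endomorphism of $P$, let $\nu=\pm1$, and let $j\ge-1$. Assume one of the following:
\begin{enumerate}
\item $\delta f=\nu f\delta$, and $f$ maps $H_w$ into $H_{w+j}$ for all $w$;
\item $j=K-1$, and $\delta f-\nu f\delta$ has weight at most $-1$.
\end{enumerate}
Then there is an endomorphism $h$, linear or semilinear as $f$ is, such that $f-\delta h-\nu h\delta$ has weight at most $j$.
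\end{Lem}

\begin{proof}
Subtracting $\delta h+\nu h\delta$ from $f$ does not affect the hypotheses, so we may correct $f$ one weight at a time. Suppose that $fP_v\subseteq P_{v+j}$ for $v<w$, and let $x$ be a basis vector of weight $w$. In both cases
\[ \delta f(x)=\nu f(\delta x)+(\delta f-\nu f\delta)(x)\in P_{w+j-K}. \]
By (b) there is $z\in P_{w+j}$ such that $f(x)-z$ is a cycle.

The class of this cycle lies in $H_{w+j}$. This is clear if $w+j\ge K-1$. Otherwise we are in case (1) and $w\le K-1$, so $x$ and $z$ are cycles, and the classes of $f(x)$ and $z$ both lie in $H_{w+j}$.

By (c) we can now choose $h(x)$ with $f(x)-\delta h(x)\in P_{w+j}$. Do this for every basis vector of weight $w$, and let $h$ vanish on the other basis vectors. Then $h$ vanishes on $P_{w-1}$ and $h\delta$ vanishes on $P_w$. So $f-\delta h-\nu h\delta$ maps $P_v$ into $P_{v+j}$ for all $v\le w$.
\end{proof}

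\subsection{Vanishing of twisted traces}

Let $C$ be a free $\Lambda$-module and $D=d+\eps\xi$ a differential on $R\otimes_kC$. Then $d^2=0$ and $d\xi=-\xi d$, so $\xi$ acts on the homology $H$ of $(C,d)$.

\begin{Prop}\label{prop-vanish}
Assume that $d_0=0$ and that $\xi$ acts nilpotently on $H$. Then $t(D,\Phi)=0$ for every semilinear $\Phi$ commuting with $D$.
\end{Prop}

\begin{proof}
Choose $K\ge1$ with $\xi^KH=0$, let $H_w$ be the kernel of $\xi^{w+1}$ on $H$ for $0\le w<K$, and take $\pi:P\to C$ from Lemma \ref{lem-model}.

We first transfer the problem to $P$. The free module $X=C\oplus P$ with differential $\partial(c,z)=(dc+\pi z,-\delta z)$ has zero homology. Its cycles $Z$ fit into an exact sequence $0\to Z\to X\to Z\to0$. Since $Z$ has finite projective dimension, it is projective. So the sequence splits, and $\partial\gamma+\gamma\partial=1$ for some linear map $\gamma$. Writing $\gamma(c,0)=(\beta c,\iota c)$, we find
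\[ \delta\iota=\iota d,\qquad \pi\iota=1-d\beta-\beta d. \]
As $d_0=0$, the chain map $\pi\iota$ is invertible. Replacing $\iota$ by $\iota(\pi\iota)^{-1}$, we may assume $\pi\iota=1$. Now $D'=\delta+\eps\,\iota\xi\pi$ is a differential on $R\otimes P$ with $D'\iota=\iota D$ and $\pi D'=D\pi$. Lemma \ref{lem-trace}(2) gives $t(D,\Phi)=t(D',\iota\Phi\pi)$.

We may therefore work on $R\otimes P$ and write $D=\delta+\eps\xi$ and $\Phi=\phi+\eps\psi$, where $\xi$ acts on $H$ as before. We have
\begin{equation}\label{eq-rel}
\delta\xi=-\xi\delta,\qquad \delta\phi=\phi\delta,\qquad \delta\psi-\psi\delta=\phi\xi-\xi\phi.
\end{equation}
We make three changes. Each preserves \eqref{eq-rel} and, by Lemma \ref{lem-trace}, the twisted trace.

First, conjugation by $1+\eps h$ replaces $\xi$ by $\xi-\delta h+h\delta$. Since $\xi H_w\subseteq H_{w-1}$, Lemma \ref{lem-normal}(1) allows us to assume that $\xi$ has weight at most $-1$.

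Second, $\phi$ and $\xi$ commute on $H$ by \eqref{eq-rel}, so $\phi H_w\subseteq H_w$. Subtracting a suitable $Dh+hD$ from $\Phi$, we may assume by Lemma \ref{lem-normal}(1) that $\phi$ has weight at most $0$.

Third, $\delta\psi-\psi\delta$ now has weight at most $-1$ by \eqref{eq-rel}. Subtracting a suitable $\eps(Dh+hD)$ from $\Phi$, we may assume by Lemma \ref{lem-normal}(2) that $\psi$ has weight at most $K-1$.

Recall that $\delta$ has weight at most $-K$. In
\[ t(D,\Phi)=\tr(\delta_1\phi_0)+\eps\tr(\xi_1\phi_0)+\eps\tr(\delta_1\psi_0), \]
each of the three matrices therefore lowers weights strictly, and so has trace zero.
\end{proof}

\section{First-order deformations}\label{sec-def}

\subsection{Restriction of extensions}

Put
\[ A=k[v_1,\dots,v_m]/(v_1^\ell,\dots,v_m^\ell),\qquad A'=k[c_1,\dots,c_m]/(c_1^2,\dots,c_m^2), \]
and map $A'$ to $A$ by $c_i\mapsto v_i^{\ell-1}$. The next lemma depends on $\ell$ being odd.

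\begin{Lem}\label{lem-res}
For any $A$-module $M$, the restriction map $\Ext^j_A(M,M)\to\Ext^j_{A'}(M,M)$ is zero for $j>4m(\ell-1)$.
\end{Lem}

\begin{proof}
Grade the algebras by $\deg v_i=1$ and $\deg c_i=\ell-1$. The periodic free bimodule resolution of $k[v]/(v^\ell)$ has one generator in each homological degree $j$. Its internal degree is $j\ell/2$ for even $j$ and $(j-1)\ell/2+1$ for odd $j$. Taking tensor products gives a graded free bimodule resolution $X$ of $A$ in which $X_j$ is generated in degrees at most $j\ell/2$. Thus $X_j$ vanishes in degrees greater than $j\ell/2+2m(\ell-1)$.

In the same way, $A'$ has a graded free bimodule resolution $Y$ with $Y_j$ generated in degree $j(\ell-1)\ge j\ell/2+j/2$. Lift $A'\to A$ to a degree-preserving chain map $Y\to X$ of $A'$-bimodules. It vanishes on $Y_j$ when $j/2>2m(\ell-1)$. On taking bimodule homomorphisms into $\End_k(M)$, this chain map induces the restriction map.
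\end{proof}

\subsection{Characters over the dual numbers}

Let $G$ be a finite group and $E$ an $RG$-module which is free of finite rank over $R$. We write its character as
\[ \chi_E(g)=\tr_R(g\mid E)=\chi_E^0(g)+\eps\chi'_E(g),\qquad \chi_E^0(g),\ \chi'_E(g)\in k, \]
and extend these functions linearly to $kG$. If $s$ is $\ell$-regular, then $E$ is a direct sum of free eigenspaces for $s$ with eigenvalues in $k$, so $\chi'_E(s)=0$.

\begin{Prop}\label{prop-sum}
Let $a,g\in G$. Assume that $a^\ell=1$ and that the elements $g^iag^{-i}$, $i\in\mathbb Z$, commute with each other. Then
\[ \sum_{x=0}^{\ell-1}\chi_E(a^xg)=0. \]
\end{Prop}

\begin{proof}
Let $m$ be the order of $g$. Make $E$ an $A$-module by letting $v_i$ act as $g^{i-1}ag^{1-i}-1$. Then $gc_i=c_{i+1}g$ on $E$, and $c_1$ acts as $(a-1)^{\ell-1}=\sum_{x}a^x$. On $E\otimes_k\Lambda$ define
\[ D(e\otimes\lambda)=\sum_{i=1}^m c_ie\otimes y_i\lambda,\qquad \Phi(e\otimes\lambda)=ge\otimes\theta(\lambda). \]
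The $c_i$ commute and have square zero, so $D^2=0$. Also $D\Phi=\Phi D$, $D_0=0$, and $t(D,\Phi)=\tr_R(c_1g\mid E)$ is the sum in the statement.

Put $M=E/\eps E$. A basis of $E$ identifies $E\otimes\Lambda$ with $R\otimes M\otimes\Lambda$, and we write $D=d+\eps\xi$. The tensor product of the periodic resolutions of $k$ over the algebras $k[c_i]/(c_i^2)$ is a free resolution of $k$ over $A'$. Applying $\Hom_{A'}(-,M)$ and taking the product over all degrees gives $(M\otimes\Lambda,d)$, naturally in $M$; the signs in the tensor product are those of left multiplication by the $y_i$. So the homology of $d$ is $\prod_j\Ext^j_{A'}(k,M)$, and $\xi$ acts on it as the connecting homomorphism of
\[ 0\longrightarrow M\overset{\eps}{\longrightarrow}E\longrightarrow M\longrightarrow0. \]
Up to sign, this is Yoneda multiplication by the class of the sequence. That class is restricted from $\Ext^1_A(M,M)$, so it is nilpotent by Lemma \ref{lem-res}. Now Proposition \ref{prop-vanish} applies.
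\end{proof}

An extension $0\to S\to E\to S\to0$ of $kG$-modules is a free $R$-module, with $\eps$ acting as the composite $E\to S\to E$. The following is a special case of a theorem of Carayol \cite{Car}.

\begin{Lem}\label{lem-split}
If $S$ is simple and $\chi'_E=0$, then the extension splits.
\end{Lem}

\begin{proof}
Write the representation on $E$ as $\rho+\eps\rho'$. For $x\in\ker\rho$ and $y\in kG$, we have $0=\chi'_E(xy)=\tr(\rho'(x)\rho(y))$. Since $\rho(kG)=\End_k(S)$, this gives $\rho'(x)=0$. So $E$ is a module over the simple algebra $kG/\ker\rho$.
\end{proof}

\section{Rational blocks}\label{sec-blocks}

In this section $G$ is any finite group. Let $\mathcal O$ be a complete discrete valuation ring of characteristic zero, with residue field $k$, which contains the $|G|$-th roots of unity. We use the following facts from \cite[Chapters 2 and 5]{Nav}. For a subgroup $L$, the reductions of the irreducible Brauer characters $\varphi\in\IBr(L)$ form a basis of the $k$-valued functions on the $\ell$-regular classes of $L$. For an $\ell$-element $u$ and $\chi\in\Irr(G)$, the generalized decomposition numbers are defined by
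\[ \chi(us)=\sum_{\varphi\in\IBr(C_G(u))}d^u_{\chi\varphi}\,\varphi(s)\qquad(s\in C_G(u)\ \text{$\ell$-regular}). \]
They form an invertible matrix, whose columns are indexed by the $G$-conjugacy classes of pairs $(u,\varphi)$. By Brauer's second main theorem, $d^u_{\chi\varphi}=0$ unless the block of $\varphi$ induces to the block of $\chi$.

\begin{Def}
A block $B$ of $kG$ is \emph{$\ell$-rational} if every $\chi\in\Irr(B)$ takes its values in a cyclotomic field of conductor prime to $\ell$. Equivalently, $\chi(u^xs)=\chi(us)$ whenever $u$ is an $\ell$-element, $s\in C_G(u)$ is $\ell$-regular and $\ell\nmid x$.
\end{Def}

\begin{Lem}\label{lem-stable}
Let $\alpha$ be an automorphism of a subgroup $L$ whose action on the conjugacy classes of $L$ has $\ell$-power order. Then the reductions of the $\alpha$-stable characters in $\IBr(L)$ are linearly independent on the $\alpha$-stable $\ell$-regular classes.
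\end{Lem}

\begin{proof}
Let $f$ be a combination of these reductions which vanishes on the stable classes. Being $\alpha$-invariant, $f$ is a combination of characteristic functions of orbits of classes of lengths $\ell^i>1$. Such a characteristic function is obtained by applying $(\alpha-1)^{\ell^i-1}$ to that of a single class. So $f=(\alpha-1)f'$ for some function $f'$ on the $\ell$-regular classes. Expand $f'$ in the basis given by $\IBr(L)$, which $\alpha$ permutes. Every stable character then has coefficient zero in $f$.
\end{proof}

\begin{Prop}\label{prop-test}
Let $B$ be an $\ell$-rational block with idempotent $b$. Let $f$ be a $k$-valued class function on $G$ whose linear extension satisfies $f(by)=f(y)$ for all $y\in kG$. Fix an $\ell$-element $u$, and let $s$ range over the $\ell$-regular elements of $C_G(u)$.
\begin{enumerate}
\item We have $f(u^xs)=f(us)$ whenever $\ell\nmid x$.
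\item Suppose that $f(us)=0$ for all $s$ such that $u$ is conjugate to $u^{1+\ell}$ in $C_G(s)$. Then $f(us)=0$ for all $s$.
\end{enumerate}
\end{Prop}

\begin{proof}
Lift $f$ to an $\mathcal O$-valued class function and compose it with multiplication by the block idempotent of $\mathcal OG$. The result $\hat f$ still lifts $f$, and it is a linear combination of the characters in $\Irr(B)$. This proves (1).

Put $L=C_G(u)=C_G(u^{1+\ell})$. Let $\mathcal I$ be the set of $\varphi\in\IBr(L)$ whose blocks induce to $B$. By the second main theorem,
\[ \hat f(us)=\sum_{\varphi\in\mathcal I}r_\varphi\,\varphi(s). \]
The coefficients $r_\varphi$ lie in $\mathcal O$, because the Brauer character table is invertible over $\mathcal O$. We may assume that $\mathcal I\ne\emptyset$.

For $\varphi\in\mathcal I$, the columns indexed by $(u,\varphi)$ and $(u^{1+\ell},\varphi)$ agree on $\Irr(B)$ by rationality, and both vanish elsewhere. So these pairs are $G$-conjugate. Thus some $g\in G$ satisfies $gug^{-1}=u^{1+\ell}$ and fixes $\varphi$. The first condition determines $g$ modulo $L$, so $g$ fixes every member of $\mathcal I$.

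The order of $g$ modulo $L$ is a power of $\ell$. If $g$ stabilizes the $L$-class of $s$, then some element of $Lg$ centralizes $s$, and so $f(us)=0$ by hypothesis. By Lemma \ref{lem-stable} all $r_\varphi$ reduce to zero in $k$, which proves (2).
\end{proof}

\section{Classical groups}\label{sec-classical}

Let $V$ be a finite-dimensional vector space over a finite field $\mathbb F$ of characteristic $p\ne\ell$. Let $I(V)$ be $GL(V)$, or the isometry group of a nondegenerate hermitian or alternating form, or the isometry group of a quadratic form with nondegenerate polar form. Let $\Omega(V)$ be, respectively, $SL(V)$, $SU(V)$, $Sp(V)$, or the usual subgroup $\Omega$ of the orthogonal group. It is normal of index prime to $p$, except for quadratic forms with $p=2$, where it consists of the isometries $g$ such that $g-1$ has even rank. By a \emph{classical group} we mean a group $G$ with $\Omega(V)\le G\le I(V)$.

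\subsection{Elements conjugate to their powers}

\begin{Lem}\label{lem-wreath}
Let $G$ be a classical group, $u\in G$ a nontrivial $\ell$-element, and $s\in C_G(u)$. Assume that $u$ is conjugate to $u^{1+\ell}$ in $C_G(s)$. Then there are $a,\sigma\in C_G(s)$ such that:
\begin{enumerate}
\item $a^\ell=1$, and the conjugates of $a$ under $\langle\sigma\rangle$ commute with each other;
\item $\sigma$ is an $\ell$-element of smaller order than $u$;
\item $a^x\sigma$ is conjugate to $u^x$ in $C_G(s)$ for $1\le x\le\ell-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $g\in C_G(s)$ with $gug^{-1}=u^{1+\ell}$. This automorphism of $\langle u\rangle$ has $\ell$-power order, so we may replace $g$ by its $\ell$-part. Then $\langle u,g\rangle$ is an $\ell$-group. Write
\[ V=C_V(u)\oplus W,\qquad W=\bigoplus_{j\ge0}W_j, \]
where the eigenvalues of $u$ on $W_j$ have order $\ell^{j+1}$. All summands are stable under $u$, $g$ and $s$, and they are orthogonal if there is a form.

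Let $\mathcal A\subseteq\End_{\mathbb F}(W)$ be the algebra generated by $u$ and $g$. It commutes with $s$, and by Maschke's theorem it is a product of matrix algebras $M_r(\mathbb E)$ over finite fields. The projections onto the $W_j$ are polynomials in $u$, so they are central idempotents of $\mathcal A$. The isometry $z$ of $W$ which acts as $u^{\ell^j}$ on $W_j$ lies in $\mathcal A$ and commutes with $g$. Hence it acts in each factor $M_r(\mathbb E)$ as a scalar $\zeta$ of order $\ell$.

If there is no form, put $U=\mathcal A^\times$. Otherwise the adjoint involution $*$ preserves $\mathcal A$, and we put $U=\{y\in\mathcal A\mid y^*y=1\}$. Since $z^*=z^{-1}$, the involution acts nontrivially on the center of every factor that it preserves. So in all cases $U$ is a product of groups $GL_r(\mathbb E)$ and unitary groups $GU_r\le GL_r(\mathbb E)$, and it contains the restrictions of $u$ and $g$. Let $U^1$ be the product of the determinant one subgroups of these factors. We let $U$ act trivially on $C_V(u)$.

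We claim that $U\le I(V)$ and $U^1\le\Omega(V)$. As $U^1$ is generated by $p$-elements, only a quadratic form $Q$ with $p=2$ needs attention. Let $\beta$ be its polar form. Then $Q((1-z)w)=\beta(w,zw)$ for $w\in W$, and $1-z$ is invertible on $W$. An element $y\in U$ preserves $\beta$ and commutes with $z$, so it preserves $Q$. Over $\overline{\mathbb F}$, the eigenspaces of $z$ for $\zeta$ and $\zeta^{-1}$ are dual $\langle y\rangle$-modules, so $y-1$ has even rank. This proves the claim. In particular $U^1\le C_G(s)$.

Now consider one factor of $U$, belonging to $W_j$. In the unitary case we use an orthonormal basis of $\mathbb E^r$. The eigenvalues of $u$ are roots of $T^{\ell^j}-\zeta$. Since $\ell$ is odd, the map $\lambda\mapsto\lambda^{1+\ell}$ permutes these roots transitively. As $u$ is similar to $u^{1+\ell}$, its characteristic polynomial is $(T^{\ell^j}-\zeta)^{r/\ell^j}$.

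Let $\sigma$ be a permutation matrix all of whose cycles have length $\ell^j$. Let $a$ be a diagonal matrix with one entry $\zeta$ in each cycle and all other entries $1$. Both lie in the factor, and $\det\sigma=1$. For $1\le x\le\ell-1$, the semisimple elements $a^x\sigma$ and $u^x$ have the same characteristic polynomial $(T^{\ell^j}-\zeta^x)^{r/\ell^j}$. They are therefore conjugate in the factor. The conjugating element can be given determinant one, because the centralizer of a semisimple element contains a maximal torus, on which the determinant takes all its values. After conjugating the pair $(a,\sigma)$, we may also assume that $a\sigma=u$ in this factor.

Assembling the factors gives $a\in U$ and $\sigma\in U^1$ with $a\sigma=u$. Then $\sigma$ and $a=u\sigma^{-1}$ lie in $C_G(s)$. Properties (1) and (2) hold by construction, and the conjugations in (3) take place under $U^1$.
\end{proof}

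\subsection{Unipotent blocks}

For the groups in the following table, with $q$ odd in the last case, we define a subgroup $\Gamma$ of $(\mathbb Z/\ell^2\mathbb Z)^\times$. It does not depend on $n$.
\begin{equation}\label{eq-table}
\begin{array}{c|cccc}
G_n& GL_n(q)&GU_n(q)&Sp_{2n}(q)&SO_{2n+1}(q)\\ \hline
\Gamma&\langle q\rangle&\langle-q\rangle&\langle q,-1\rangle&\langle q,-1\rangle
\end{array}
\end{equation}

\begin{Lem}\label{lem-unip}
If $\Gamma=(\mathbb Z/\ell^2\mathbb Z)^\times$, then every unipotent $\ell$-block of $G=G_n$ is $\ell$-rational.
\end{Lem}

\begin{proof}
By \cite{BM}, an irreducible character $\chi$ in a unipotent block lies in the Lusztig series of an $\ell$-element $t$ of the dual group. As $\ell$ is odd, the centralizer of $t$ is a Levi subgroup. Hence $\chi=\pm R_L^G(\hat t\lambda)$, where $L$ is the dual Levi subgroup, $\hat t$ is the linear character of $L$ attached to $t$, and $\lambda$ is unipotent \cite[Chapter 13]{DM}. Unipotent characters of groups of classical type are rational-valued \cite{Lu}, and $R_L^G$ commutes with Galois automorphisms. So the Galois conjugates of $\chi$ are the characters $\pm R_L^G(\hat t^{\,x}\lambda)$ with $\ell\nmid x$.

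The given generators of $\Gamma$ generate $(\mathbb Z/\ell^i\mathbb Z)^\times$ for all $i$. So all roots of unity of a given order have the same multiplicity as eigenvalues of $t$, and $t^x$ is conjugate to $t$ in the finite dual group. By duality, an element of $G$ normalizing $L$ carries $\hat t^{\,x}$ to $\hat t$. The factors of $L$ are indexed by the orders of the eigenvalues of $t$, and this element normalizes each of them. It fixes $\lambda$, because unipotent characters in types $A$, $B$ and $C$ are stable under the automorphisms so induced. Therefore every Galois conjugate of $\chi$ equals $\chi$.
\end{proof}

\subsection{Vanishing of self-extensions}

We are ready to prove the theorem.

\begin{Thm}\label{thm-main}
Let $G$ be a finite classical group, let $\ell$ be an odd prime different from its defining characteristic, and let $B$ be an $\ell$-rational block of $kG$. Then
\[ \Ext^1_{kG}(S,S)=0 \]
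for every simple $B$-module $S$. More generally, if $E$ is an $RG$-module in $B$ which is free of finite rank over $R$, then $\chi_E$ takes its values in $k$.
\end{Thm}

\begin{proof}
By Lemma \ref{lem-split} it is enough to prove the second statement. Put $f=\chi'_E$. The block idempotent acts as the identity on $E$, so Proposition \ref{prop-test} applies to $f$. We show that $f(us)=0$ for every $\ell$-element $u$ and every $\ell$-regular $s\in C_G(u)$, by induction on the order of $u$. The case $u=1$ was noted before Proposition \ref{prop-sum}.

Let $u\ne1$. By Proposition \ref{prop-test}(2), we may assume that $u$ is conjugate to $u^{1+\ell}$ in $C_G(s)$. Take $a$ and $\sigma$ from Lemma \ref{lem-wreath}. Since $s$ commutes with both, Proposition \ref{prop-sum} applies to $a$ and $g=\sigma s$. Together with Lemma \ref{lem-wreath}(3) and Proposition \ref{prop-test}(1), it gives
\[ 0=\sum_{x=0}^{\ell-1}f(a^x\sigma s)=f(\sigma s)+\sum_{x=1}^{\ell-1}f(u^xs)=f(\sigma s)-f(us). \]
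The order of $\sigma$ is smaller than that of $u$, so $f(\sigma s)=0$ by induction. Hence $f(us)=0$.
\end{proof}

\begin{Cor}\label{cor-unip}
Fix an odd prime $\ell\nmid q$ and one of the families $G_n$ in \eqref{eq-table}.
\begin{enumerate}
\item If $\Gamma=(\mathbb Z/\ell^2\mathbb Z)^\times$, then for every $n$ no simple module in a unipotent block of $kG_n$ has a self-extension.
\item The converse holds for the family $GL_n(q)$. It also holds for the family $SO_{2n+1}(q)$ when the order of $q$ modulo $\ell$ is twice an odd number.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) follows from Theorem \ref{thm-main} and Lemma \ref{lem-unip}.

For (2), let $e$ be the order of $q$ modulo $\ell$ and let $\ell^c$ be the $\ell$-part of $q^e-1$. If $\Gamma$ is a proper subgroup, then $q$ is not a primitive root modulo $\ell^2$, so $\mu=(\ell^c-1)/e\ge2$. It suffices to find a unipotent block with cyclic defect groups whose exceptional vertex has multiplicity $\mu$ and is a leaf of the Brauer tree. The simple module on the adjacent edge then has $\mu$ non-isomorphic lifts, and so it has a self-extension by \cite[Lemma 7.1]{GHT}.

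The principal block of $GL_e(q)$ is such a block \cite{FS1}. In the orthogonal case write $e=2d$ with $d$ odd. Take the block of weight one whose $d$-cocore is the symbol with rows $\{0,1,\dots,d-1\}$ and $\emptyset$, so that $n=(d^2-1)/4+d$. By \cite{FS2}, its tree is a line, and the exceptional vertex has multiplicity $\mu$. This vertex separates the unipotent characters into two sets, according to the row into which the added cohook moves an entry. For this cocore all $2d$ cohooks move an entry into the second row, so the exceptional vertex is a leaf.
\end{proof}

For example, there are no self-extensions in the unipotent blocks of $Sp_{2n}(2)$ for any $n$ when $\ell\in\{3,5,7,11,13\}$. For $\ell=3$ the same is true of $Sp_{2n}(q)$ whenever $3\nmid q$ and $q\not\equiv\pm1\pmod 9$.

\begin{Rmk}
The proof of Theorem \ref{thm-main} applies to any finite group for which the conclusion of Lemma \ref{lem-wreath} holds whenever $s$ is $\ell$-regular. Symmetric groups have this property, since an $\ell^{j+1}$-cycle can be written as $a\sigma$ inside $C_\ell\wr C_{\ell^j}$. So the argument also recovers the theorem of B\"ohmler and Marczinzik, without branching rules.
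\end{Rmk}

\end{document}
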